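\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ann}{\mathrm{Ann}}
\newcommand{\arm}{\mathrm{Arm}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\ls}{\ell_c^\ast}

\begin{document}

\title[Subcritical decay beyond regular variation]{Decay of subcritical connection probabilities for Gaussian fields beyond regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous isotropic Gaussian field on the plane whose covariance $K$ decreases to zero, at any speed. We prove that the probability that $\{f\le\ell\}$, $\ell<0$, joins the origin to distance $R$ is exponentially small if $\int_0^\infty K<\infty$, and otherwise equals $\exp(-(\ell^2/2+o(1))\capa_K([0,R]))$. Muirhead and Severo proved this for smooth fields with regularly varying covariance and a local-global decomposition, and asked whether it always holds. We show that it can fail if $K$ is positive but not monotone.

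In dimension $d\ge3$, under a logarithmic bound on correlations, we obtain the analogous asymptotics with the constant $(\ls-\ell)^2/2$, where $\ls$ is the critical level for annulus crossings. This closes the gap between the upper and lower bounds of Muirhead and Severo, and uses no information on the supercritical phase. In dimension $d\ge4$ we show that the capacity gives the order of the decay below $\ls$ for every continuous ergodic isotropic Gaussian field.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $f$ is a continuous centred stationary Gaussian field on $\R^d$, $d\ge2$, whose covariance $K(x)=\E[f(0)f(x)]$ satisfies
\[ K(0)=1\qquad\text{and}\qquad K(x)\to0\quad\text{as }|x|\to\infty. \]
For isotropic fields the second condition is equivalent to ergodicity, and we then regard $K$ as a function of $|x|$. Let $B(x,r)$ be the closed ball of radius $r$ about $x$, and $B(r)=B(0,r)$. We write $\arm_\ell(R)$ for the event that a path in $\{f\le\ell\}$ joins $0$ to $\partial B(R)$, and $\ann_\ell(R)$ for the event that such a path joins $\partial B(R)$ to $\partial B(2R)$. The associated critical levels are
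\[ \ell_c=\sup\{\ell:\P[\arm_\ell(R)]\to0\},\qquad \ls=\sup\{\ell:\P[\ann_\ell(R)]\to0\}. \]

When correlations are strong, the decay of $\P[\arm_\ell(R)]$ is related to the capacity
\[ \capa_K(D)=\Big(\min_\mu\iint K(x-y)\,d\mu(x)d\mu(y)\Big)^{-1}, \]
where $\mu$ ranges over probability measures on the compact set $D$. We abbreviate by $\capa(R)$ the capacity of the segment $[0,R]\times\{0\}^{d-1}$. For isotropic fields $\capa(R)\asymp R/\int_0^RK$ (Lemma~\ref{l:cap}).

This relation was found for the Gaussian free field on $\Z^3$ by Goswami, Rodriguez and Severo \cite{GRS22}. Muirhead and Severo \cite[Theorem 1.11]{MS24} extended it to smooth isotropic fields under two structural assumptions. The first is that $K$ is regularly varying with index $\alpha$, with a power of the logarithm as slowly varying factor if $\alpha\in\{0,1\}$. The second is that $f$ has a \emph{local-global decomposition} into a finite-range field and a small remainder. For $\alpha\le1$ and $\ell<\ls$ they proved
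\begin{equation}\label{e:ms}
\frac{(\ls-\ell)^2}2-o(1)\le\frac{-\log\P[\arm_\ell(R)]}{\capa(R)}\le\frac{(\ell_c^{\ast\ast}-\ell)^2}2+o(1),
\end{equation}
with the arm started from $B(1)$ unless $K\ge0$. Here $\ell_c^{\ast\ast}\ge\ls$ is a critical level for crossing thin tubes, replaced by $\ell_c$ if $\alpha=0$. For $\alpha>1$ and $K\ge0$ they proved that the decay is exponential. The bounds in \eqref{e:ms} were shown to match only in the plane. Power-law covariances and local-global decompositions are also the setting of the recent study of disconnection events in \cite{CMN26}. For general kernels, weaker upper bounds were obtained in \cite{MRV23,Mui23}.

Muirhead and Severo asked \cite[Question 1.7]{MS24} whether, for every smooth ergodic isotropic planar field and $\ell<0$,
\begin{equation}\label{e:q}
-\log\P[\arm_\ell(R)]\ \begin{cases}\ \sim\ \frac12\ell^2\,\capa(R)&\text{if }\int_0^RK\to\infty,\\[2pt] \ \asymp\ R&\text{if }\int_0^\infty K<\infty.\end{cases}
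\end{equation}
In this paper we remove both structural assumptions, close the gap in \eqref{e:ms}, and show that \eqref{e:q} is true for all monotone kernels but not for all positive ones.

The letters $c,C$ denote positive constants which may change from line to line. They may depend on the field and on fixed parameters, but not on the scales.

\subsection{A first description of the results}

The statements are simplest in the plane.

\begin{theorem}[Monotone kernels]\label{t:plane}
Let $f$ be isotropic on $\R^2$ with $K$ non-increasing. Then \eqref{e:q} holds for every $\ell<\ell_c=0$.
\end{theorem}

No smoothness and no rate of decay are assumed. For example, with the capacities computed as in \cite[Proposition 2.4]{MS24},
\[ \P[\arm_\ell(R)]=\begin{cases}\exp\big(-(\ell^2/4+o(1))R/\log\log R\big)&\text{if }K(r)\sim1/(r\log r),\\ (\log R)^{-\ell^2/2+o(1)}&\text{if }K(r)\sim1/\log\log r.\end{cases} \]
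The theorem also covers kernels that have no decay exponent at all. On the other hand, monotonicity cannot be weakened to positivity.

\begin{theorem}[Positive kernels]\label{t:counter}
There is a $C^\infty$ isotropic field on $\R^2$ with $K>0$ and $\int_0^\infty K<\infty$ such that, for every $\ell\in\R$,
\begin{equation}\label{e:counter}
-\log\P[\arm_\ell(R)]=O\big(R^{3/4}(\log R)^4\big).
\end{equation}
For each $\alpha\in(3/4,1)$ there is also a $C^\infty$ isotropic field with $K>0$ and $\int_0^RK\asymp R^{1-\alpha}$, hence with $\capa(R)\asymp R^\alpha$, which satisfies \eqref{e:counter}.
\end{theorem}

So both cases of \eqref{e:q} can fail by a power of $R$, even under the FKG inequality.

\subsection{The general results}

Define the decreasing envelope of the kernel and its integral by
\[ \bar K(r)=\sup_{|x|\ge r}K(x)\in[0,1],\qquad I(R)=\int_0^R\bar K(r)\,dr. \]
The function $I$ is concave, and $I(R)=o(R)$. We only need monotonicity on average:
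\begin{equation}\label{e:M}
\int_0^RK(r)\,dr\sim I(R)\to\infty\qquad\text{as }R\to\infty.
\end{equation}
In higher dimensions we also use the condition
\begin{equation}\label{e:D}
\sum_{j\ge1}\big(2^j\bar K(e^{2^j})\big)^{1/2}<\infty,
\end{equation}
which holds if $\bar K(r)=O((\log r)^{-\gamma})$ for some $\gamma>1$. The following auxiliary facts locate the level $\ls$.

\begin{proposition}\label{p:levels}\leavevmode
\begin{enumerate}
\item If \eqref{e:D} holds, then $\ls>-\infty$, and $\liminf_{R\to\infty}\P[\ann_\ell(R)]>0$ for $\ell>\ls$.
\item If $f$ is isotropic, then $\ls\le\ell_c\le-\ls$.
\item If $f$ is isotropic, $d=2$ and $K\ge0$, then $\ls=\ell_c=0$.
\end{enumerate}
\end{proposition}

Our main result is the following.

\begin{theorem}[Exact asymptotics]\label{t:gen}
Let $f$ be isotropic on $\R^d$, $d\ge2$, and satisfy \eqref{e:M}. Suppose that either
\begin{enumerate}
\item[(a)] $K(r)\ge0$ for all large $r$, and \eqref{e:D} holds; or
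\item[(b)] $\ls=0$.
\end{enumerate}
Then for every $\ell\in\R$,
\[ \lim_{R\to\infty}\frac{-\log\P[\arm_\ell(R)]}{\capa(R)}=\frac{(\ls-\ell)_+^2}2. \]
\end{theorem}

For the order of the decay in dimension $d\ge4$, no condition on the kernel is needed.

\begin{theorem}[Order of decay]\label{t:order}
Let $\ell<\ls$. For all large $R$ we have $-\log\P[\arm_\ell(R)]\ge cR/I(R)$, and if $f$ is isotropic then also $-\log\P[\arm_\ell(R)]\le C\,\capa(R)$. Moreover, for every isotropic field in dimension $d\ge4$,
\[ -\log\P[\arm_\ell(R)]\asymp\capa(R), \]
so that the decay is exponential if and only if $\int_0^RK$ stays bounded.
\end{theorem}

\subsection{Discussion}

\subsubsection{The regularly varying case}
Consider the kernels of \cite[Theorem 1.11]{MS24}, without assuming smoothness or a decomposition. If $\alpha>1$, Theorem~\ref{t:order} gives exponential decay without the condition $K\ge0$. If $\alpha\in(0,1]$, or if $K(r)\sim(\log r)^{-\gamma}$ with $\gamma>1$, Theorem~\ref{t:gen}(a) shows that the first inequality in \eqref{e:ms} is sharp in every dimension. Theorem~\ref{t:gen}(b) covers the remaining planar fields of \cite{MS24}, for which $\ls=0$ by \cite{MRV23}. When $d\ge3$ and $\gamma\le1$, a case in which \cite{MS24} does not assert that $\ls$ is finite, we prove the first inequality in \eqref{e:ms} (Proposition~\ref{p:upper}) but not that it is sharp.

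\subsubsection{What is not proved}
In dimension $d\ge3$ our results are stated in terms of $\ls$, and we do not address the equality $\ls=\ell_c$. Muirhead \cite{Mui24} proved it for a class of fields with a finite-range decomposition, and for those fields our results hold with $\ell_c$ in place of $\ls$. We also do not know whether \eqref{e:M} can be weakened to $\int_0^RK\to\infty$ when $d\ge4$.

\subsection{Sketch of the proof}

For the upper bound on $\P[\arm_\ell(R)]$, we count the jumps of length $s$ needed to reach $\partial B(R)$ when motion inside a sublevel set is free. Just below $\ls$ this number is typically at least $(1-\eps)R/s$, even if $s$ is a small multiple of $I(R)$. The level sets of the jump count then form nested barriers, with spacing $s$, on which $f$ is at least $\ls-\eps$. A Cameron--Martin shift that creates an arm at level $\ell$ must pierce every barrier, so its norm is at least about $(\ls-\ell)\capa(R)^{1/2}$. The Gaussian isoperimetric inequality turns this into a probability bound. This avoids both the decomposition and the union bound over coarse-grained paths used in \cite{MS24}.

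For the lower bound we shift the field along a thin tube, as in \cite{GRS22,MS24}. The difference is that the shifted field need not cross the tube with high probability: a probability $e^{-o(\capa(R))}$ is enough. Isotropy provides such crossings at every level above $\ls$, which removes $\ell_c^{\ast\ast}$ from the problem.

Several ingredients have earlier sources. Separated points are compared with points on a line in \cite{GRS22,MS24}, and isoperimetry is used for sprinkled decoupling in \cite{Mui23}. Sprinkled bootstrapping goes back to \cite{RS13,PR15}, and the jump count is a first passage distance of the kind studied in \cite{DG20,AP21}. The proof of Proposition~\ref{p:levels}(2)--(3) adapts the threshold delocalisation method of \cite{MRV23}.

\subsection{Outline of the paper}
Section~\ref{s:prelim} contains Gaussian and capacity estimates. The upper bounds are proved in Section~\ref{s:upper}, Proposition~\ref{p:levels} in Section~\ref{s:levels}, and the lower bounds in Section~\ref{s:lower}. Section~\ref{s:rest} deduces the theorems and gives the counterexample. The appendix proves a concentration lemma.

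\section{Gaussian preliminaries}\label{s:prelim}

\subsection{Energy, duality and large deviation bounds}

Let $H$ be the Cameron--Martin space of $f$, and let $\nu$ be the spectral measure, so that $K(x)=\int e^{i\xi\cdot x}d\nu(\xi)$. The energy of a finite compactly supported measure $\mu$ is
\begin{equation}\label{e:energy}
E(\mu)=\iint K(x-y)\,d\mu(x)d\mu(y)=\int|\hat\mu|^2d\nu=\sup_{\|h\|_H\le1}\Big(\int h\,d\mu\Big)^2.
\end{equation}
In particular $\|h\|_\infty\le\|h\|_H$. We need a version of the standard duality for capacities.

\begin{lemma}\label{l:dual}
Let $g$ be a bounded measurable function on a compact set $D$ such that $\int g\,d\mu\le tE(\mu)^{1/2}$ for all probability measures $\mu$ on $D$. Then some $h\in H$ satisfies $\|h\|_H\le t$ and $h\ge g$ on $D$.
\end{lemma}
\begin{proof}
If $D$ is finite, the minimax theorem gives
\[ \max_{\|h\|_H\le t}\min_\mu\int(h-g)\,d\mu=\min_\mu\Big(tE(\mu)^{1/2}-\int g\,d\mu\Big)\ge0. \]
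So in general the weakly compact sets $\{\|h\|_H\le t,\ h(x)\ge g(x)\}$, $x\in D$, have the finite intersection property.
\end{proof}

We identify events with Borel subsets of $C(\R^d)$, and set $\|h\|_H=\infty$ for $h\notin H$. The Gaussian isoperimetric inequality \cite{Bor75} gives
\begin{equation}\label{e:iso}
\P[A]\ge\tfrac12,\quad\|g-g'\|_H>t\ \text{ for all }g\in A,\ g'\in A'\quad\Longrightarrow\quad\P[A']\le e^{-t^2/2}.
\end{equation}
By the Cameron--Martin formula and H\"older's inequality, $\P[A+h]\le\P[A]^{1-1/q}e^{(q-1)\|h\|_H^2/2}$ for $q>1$. Put $\psi(A)=(-2\log\P[A])^{1/2}$. Optimising over $q$ yields
\begin{equation}\label{e:cm}
\psi(A)\le\psi(A+h)+\|h\|_H.
\end{equation}
Let $\arm_u(R;D)$ be the event that $\arm_u(R)$ is realised by a path in the compact set $D$. By \eqref{e:cm} and Lemma~\ref{l:dual}, for $\ell\le u$,
\begin{equation}\label{e:shift}
\psi(\arm_\ell(R))\le\psi(\arm_u(R;D))+(u-\ell)\capa_K(D)^{1/2}.
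\end{equation}
The next lemma allows the shift to depend on the field. We use it in place of the FKG inequality.

\begin{lemma}[Repair]\label{l:repair}
Let $Q_1,\dots,Q_n\subset D$ be compact, and suppose that $E(\mu)\ge a\sum_i\mu(Q_i)^2$ for some $a>0$ and all probability measures $\mu$ on $D$. Let $A$ be an event and $U\ge0$. Suppose that, with probability at least $p$, there are integers $U_i\ge0$ with $\sum U_i^2\le U$ such that $f-h\in A$ whenever $h\in H$ satisfies $h\ge0$ on $D$ and $h\ge U_i$ on each $Q_i$. Then
\[ -\log\P[A]\le2\log(1/p)+2(n+U)+U/a. \]
\end{lemma}
\begin{proof}
There are at most $2^{n+U}$ possible vectors $(U_i)$, so a fixed one works with probability at least $p2^{-n-U}$. For $g=\max_iU_i\mathbf 1_{Q_i}$, Cauchy--Schwarz gives $\int g\,d\mu\le(UE(\mu)/a)^{1/2}$. Let $h$ be given by Lemma~\ref{l:dual}. Then $\P[A+h]\ge p2^{-n-U}$ and $\|h\|_H^2\le U/a$, and \eqref{e:cm} concludes.
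\end{proof}

\subsection{Capacity of segments and tubes}

In this subsection $f$ is isotropic, and constants depend only on $d$. Define
\[ V(R)=\int\min\{R,|\xi|^{-1}\}\,d\nu(\xi)=\int_0^R\nu(B(1/t))\,dt. \]
This function is concave with $V(0)=0$, and $V(R)=o(R)$ because $\nu(\{0\})=0$. A uniform unit vector has first coordinate in $[-u,u]$ with probability $\asymp\min\{1,u\}$. Hence, for $a>0$ and $\lambda\ge0$,
\begin{equation}\label{e:strip}
\nu\big(|\xi_1|\le a/R,\ |\xi|>\lambda\big)\asymp\frac1R\int_{|\xi|>\lambda}\min\{R,a/|\xi|\}\,d\nu(\xi).
\end{equation}
In particular $\nu(|\xi_1|\le1/R)\asymp V(R)/R$, and $\nu(|\xi_1|\le a/R)\le CaV(R)/R$ for $a\ge1$.

\begin{lemma}\label{l:cap}
For all $R>0$ we have $\int_0^RK\asymp V(R)$, $\capa(R)\asymp R/V(R)$, and $I(R)\le C\sqrt{RV(R)}$. If $d\ge4$, then $I(R)\le CV(R)$.
\end{lemma}
\begin{proof}
By \eqref{e:strip}, restricting $f$ to a plane changes $V$ by a bounded factor. In the plane $K(r)=\int J_0(r|\xi|)\,d\nu(\xi)$. The integral $\int_0^xJ_0$ is positive for $x>0$ \cite{Coo37} and tends to $1$, so it is comparable to $\min\{x,1\}$. This proves the first claim.

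Every probability measure $\mu$ on $[0,R]$ satisfies $|\hat\mu(\xi)|\ge\cos(1/2)$ if $|\xi_1|\le1/R$, so $E(\mu)\ge cV(R)/R$. The uniform measure has energy $2R^{-2}\int_0^R\int_0^tK(r)\,dr\,dt\le CV(R)/R$. This proves the second claim.

Finally, the decay of the Fourier transform of the sphere gives
\[ \bar K(r)\le C\int\min\{1,(r|\xi|)^{-(d-1)/2}\}\,d\nu(\xi). \]
By Cauchy--Schwarz this is at most $C\sqrt{V(r)/r}$, which gives the third claim. If $d\ge4$, the integral of the integrand over $r\in[0,R]$ is at most $C\min\{R,|\xi|^{-1}\}$.
\end{proof}

The following two stability properties replace regular variation. Let $T(R,t)=[-t,R+t]\times[-t,t]^{d-1}$.

\begin{lemma}\label{l:tube}
There is a function $\chi$, with $\chi(\eta)\to0$ as $\eta\to0$, such that for all small $\eta$ and all $R>0$:
\begin{enumerate}
\item $\capa(R)\le(1+\chi(\eta))\capa((1-\eta)R)$;
\item if $V(t)\le\eta V(R)$, then $\capa_K(T(R,t))\le(1+\chi(\eta))\capa(R)$.
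\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $d=2$. Let $\mu$ minimise the energy on $[0,R]$, and for $a\in[0,1)$ let $\mu_a$ be its image under $x\mapsto\sqrt{1-a}\,x$. By isotropy,
\[ E(\mu_a)=\frac1\pi\int d\nu(\xi)\int_{u^2<1-a}|\hat\mu(u|\xi|)|^2(1-u^2-a)^{-1/2}\,du. \]
Let $\beta>0$ and $b_\beta=\beta\,\mathrm B(\beta,1/2)$, where $\mathrm B$ is the Beta function. For $v\in(0,1]$,
\[ \int_0^v\beta a^{\beta-1}(v-a)^{-1/2}da=b_\beta v^{\beta-1/2}\le b_\beta v^{-1/2}. \]
Taking $v=1-u^2$ gives $\int_0^1E(\mu_a)\beta a^{\beta-1}da\le b_\beta E(\mu)$. For $a\ge2\eta$ the measure $\mu_a$ is supported in $[0,(1-\eta)R]$. Therefore
\[ (1-(2\eta)^\beta)\,\capa(R)\le b_\beta\,\capa((1-\eta)R). \]
This suffices, since $b_\beta\to1$ as $\beta\to0$.

(2) By concavity, $t\le\eta R$ and $V(t/\sqrt\eta)\le\sqrt\eta\,V(R)$. Put $a=\eta^{-1/4}$ and $\eps=\eta^{1/16}$. Let $\mu$ be a probability measure on $T(R,t)$, let $\mu'$ be its projection on the first axis, and let $\phi$ be uniform on the segment $[0,\eps R]$. We split $E(\mu'\star\phi)=\int|\hat\mu'|^2|\hat\phi|^2d\nu$ into three parts, and estimate each with \eqref{e:strip}.
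\begin{itemize}
\item On $\{|\xi_1|>a/R\}$ we use $|\hat\phi|\le2/(\eps R|\xi_1|)$. Summing over dyadic ranges of $|\xi_1|$ gives at most $C\eps^{-2}a^{-1}V(R)/R$.
\item The set $\{|\xi_1|\le a/R,\ |\xi|>\sqrt\eta/t\}$ has measure at most $CaV(t/\sqrt\eta)/R\le Ca\sqrt\eta\,V(R)/R$.
\item On the remaining set $|\hat\mu'-\hat\mu|\le C\sqrt\eta$, which gives at most $E(\mu)+Ca\sqrt\eta\,V(R)/R$.
\end{itemize}
Since $\mu'\star\phi$ lives on a segment of length at most $(1+3\eps)R$, Lemma~\ref{l:cap} yields
\[ \capa((1+3\eps)R)^{-1}\le E(\mu)+C\eta^{1/8}\capa(R)^{-1}. \]
Minimise over $\mu$ and apply (1).
\end{proof}

\section{Renormalisation and upper bounds}\label{s:upper}

Isotropy is not assumed in this section unless stated.

\subsection{Jump distances and barriers}

Fix $s>0$, a continuous function $g$ and a level $\ell$. A \emph{route} is a sequence of paths $\gamma_0,\dots,\gamma_m$, each either constant or contained in the open set $\{g<\ell\}$, such that $\gamma_i$ starts within distance $s$ of the end of $\gamma_{i-1}$. We say that it has $m$ \emph{jumps}. For non-empty $X,Y\subset\R^d$, let $D^g_\ell(X,Y)$ be the least number of jumps in a route from $X$ to $Y$. We omit the superscript when $g=f$. The set $\{g:D^g_\ell(X,Y)\le m\}$ is open in $C(\R^d)$, so $D_\ell(X,Y)$ is measurable.

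For an integer $k\ge1$, let
\[ \mathcal E(k,s)=\min_\lambda\sum_{i,j=1}^k\lambda_i\lambda_j\bar K(|i-j|s), \]
where $\lambda$ ranges over probability vectors. Uniform weights give
\begin{equation}\label{e:unif}
\mathcal E(k,s)\le\frac{1+2I(ks)/s}k.
\end{equation}

\begin{lemma}[Barriers]\label{l:barrier}
If $\P[D_\ell(X,Y)\ge n]\ge1/2$, then for every $\delta>0$ and integer $k\ge1$,
\[ \P[D_{\ell-\delta}(X,Y)\le n-k]\le\exp\Big(-\frac{\delta^2}{2\mathcal E(k,s)}\Big). \]
\end{lemma}
\begin{proof}
We may assume that $n$ is an integer. Let $g,g'$ satisfy $D^g_\ell(X,Y)\ge n$ and $D^{g'}_{\ell-\delta}(X,Y)\le n-k$. The function $\varphi(x)=D^g_\ell(X,\{x\})$ is locally constant on $\{g<\ell\}$, and
\begin{equation}\label{e:lip}
|\varphi(x)-\varphi(y)|\le\lceil|x-y|/s\rceil.
\end{equation}
Define the barriers $F_i=\partial\{\varphi\ge i\}$, $1\le i\le n$. Then $g\ge\ell$ on $F_i$. If $i<j$, then points of $F_i$ are limits of points with $\varphi\le i-1$, and points of $F_j$ are limits of points with $\varphi\ge j$. So \eqref{e:lip} gives $\mathrm{dist}(F_i,F_j)\ge(j-i)s$.

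Follow an optimal route for $g'$ at level $\ell-\delta$. For each $i\le n$ it passes from $\{\varphi<i\}$ to $\{\varphi\ge i\}$. By \eqref{e:lip}, a single jump does this for at most one $i$. Hence at least $k$ barriers meet $\{g'<\ell-\delta\}$. Choosing one such point on each of $k$ barriers, in order, we find $x_1,\dots,x_k$ with
\[ |x_i-x_j|\ge|i-j|s\qquad\text{and}\qquad(g-g')(x_i)>\delta. \]
Applying \eqref{e:energy} to $\sum\lambda_i\delta_{x_i}$ shows that $\|g-g'\|_H>\delta/\sqrt{\mathcal E(k,s)}$. Now use \eqref{e:iso}.
\end{proof}

Write $D_\ell(r)=D_\ell(B(s),\{|x|\ge r\})$. We next show that, below $\ls$, the free motion saves only a small proportion of the jumps.

\begin{proposition}\label{p:jumps}
Let $\ell<\ls$, $\eps\in(0,1)$ and $A\ge1$. There are $s_0,M_0\ge1$ such that
\[ \P[D_\ell(R)\ge(1-\eps)R/s]\ge1/2 \]
whenever $s\ge s_0$, $R\ge M_0s$ and $I(R)\le As$.
\end{proposition}
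\begin{proof}
Put $e(M)=M^{-1/8}$. We prove that, for all real $M\in[M_0,R/s]$,
\begin{equation}\label{e:ind}
\P\big[D_{\ell+e(M)}(Ms)\ge(1-\eps+e(M))M\big]\ge1/2.
\end{equation}
Here $M_0$ is large in terms of $d$, $\eps$, $A$ and $\ls-\ell$, and $s_0$ is chosen afterwards.

Suppose first that $M\le M_0^2$. Cover $B(M_0^2s)$ by a number of balls of radius $\eps s/16$ that does not depend on $s$. As $\ell+e(M_0)<\ls$, for $s\ge s_0$ there is probability at least $1/2$ that none of the corresponding annuli is crossed at level $\ell+e(M_0)$. Then every path at this level which meets $B(M_0^2s)$ has diameter at most $\eps s/4$. So $D=D_{\ell+e(M)}(Ms)$ satisfies $M-1\le D+(D+1)\eps/4$. For large $M_0$ this gives $D\ge(1-\eps/2)M$, and hence \eqref{e:ind}.

Now let $M>M_0^2$, and assume \eqref{e:ind} for $m=\sqrt M$. Apply Lemma~\ref{l:barrier} with $k=\lceil m^{3/4}\rceil$ and $\delta=e(m)-e(M)\ge e(m)/2$. Since $\mathcal E(k,s)\le(1+2A)/k$ by \eqref{e:unif}, the inequality
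\begin{equation}\label{e:good}
D_{\ell+e(M)}(ms)>(1-\eps+e(m))m-k
\end{equation}
fails with probability at most $\exp(-\sqrt m/(8+16A))$. Cover $B(Ms)$ by $Cm^{2d}$ balls $B(z,s)$. For large $M_0$, with probability at least $1/2$ the translates of \eqref{e:good} to all these centres $z$ hold.

On this event, take a route from $B(s)$, stopped when it first reaches $\{|x|\ge Ms\}$. Cut it into consecutive pieces, each of which starts in some $B(z,s)$ and ends on first reaching $\{|x-z|\ge ms\}$. The last piece may be incomplete. Every piece stays within distance $(m+2)s$ of its starting point, so at least $(M-1)/(m+2)-1\ge m-3$ pieces are complete. The number of jumps is therefore at least
\[ (m-3)\big((1-\eps+e(m))m-k\big)\ge\big(1-\eps+m^{-1/8}-Cm^{-1/4}\big)M\ge(1-\eps+e(M))M. \qedhere \]
\end{proof}

\subsection{The upper bounds}

\begin{proposition}\label{p:upper}
Let $\ell<\ls$. For all large $R$, both $\P[\arm_\ell(R)]$ and $\P[\ann_\ell(R)]$ are at most $e^{-cR/I(R)}$. If $f$ is isotropic and \eqref{e:M} holds, then
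\[ \liminf_{R\to\infty}\frac{-\log\P[\arm_\ell(R)]}{\capa(R)}\ge\frac{(\ls-\ell)^2}2. \]
\end{proposition}
\begin{proof}
Fix $\ell<\ell_1<\ell_2<\ls$, $\eps\in(0,1/4)$ and $A\ge1$. Let $s=\max\{s_0,I(R)/A\}$, with $s_0$ given by Proposition~\ref{p:jumps} at level $\ell_2$. Then $R/s\to\infty$. Put $k=\lfloor(1-\eps)R/s\rfloor$. By Proposition~\ref{p:jumps} and Lemma~\ref{l:barrier}, for large $R$,
\begin{equation}\label{e:main}
\P[\arm_\ell(R)]\le\P[D_{\ell_1}(R)=0]\le\exp\Big(-\frac{(\ell_2-\ell_1)^2}{2\mathcal E(k,s)}\Big).
\end{equation}
By \eqref{e:unif} this is at most $e^{-cR/s}$. The event $\ann_\ell(R)$ is covered by $C(R/s)^d$ translates of $\{D_{\ell_1}(R)=0\}$. Since $s\le CI(R)$, the first claim follows.

Under \eqref{e:M} we have $s=I(R)/A$ and $ks\ge(1-2\eps)R$ for large $R$. Convolve an energy minimiser on $[0,(1-3\eps)R]$ with the uniform law on $[0,\eps R]$. The result has a density $p\le1/(\eps R)$ supported in $[0,ks]$, and its energy is at most $1/\capa((1-3\eps)R)$ by \eqref{e:energy}. We take $\lambda_i=\int_{(i-1)s}^{is}p$. Since $\bar K((r-s)_+)\ge K(r)$,
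\begin{align*}
\mathcal E(k,s)&\le\iint\bar K\big((|x-y|-s)_+\big)p(x)p(y)\,dx\,dy\\
&\le\frac1{\capa((1-3\eps)R)}+\frac2{\eps R}\Big(s+I(R)-\int_0^RK\Big).
\end{align*}
By \eqref{e:M} and Lemmas~\ref{l:cap} and~\ref{l:tube}, for small $\eps$,
\[ \limsup_{R\to\infty}\mathcal E(k,s)\capa(R)\le1+\chi(3\eps)+C_d/(\eps A). \]
Insert this in \eqref{e:main}. Then let $A\to\infty$, next $\eps\to0$, and finally $\ell_1\downarrow\ell$ and $\ell_2\uparrow\ls$.
\end{proof}

The bound \eqref{e:main} applies equally to arms started from $B(1)$, so our results also hold for the variant of the arm event used in \cite{MS24}.

We record a consequence for superlevel sets. For a compact convex set $Q$ with diameter in $[w,8w]$, define the threshold
\[ S(Q,w)=\sup\big\{\min\nolimits_\gamma f:\ \gamma\subset Q\text{ is a path of diameter at least }w\big\}. \]

\begin{corollary}\label{c:tail}
Let $v>-\ls$. For all large $w$ and all $t\ge0$,
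\[ \P[S(Q,w)>v+t]\le e^{-cw/I(w)}e^{-t^2/4}. \]
\end{corollary}
\begin{proof}
Cover $Q$ by boundedly many balls of radius $w/8$ and apply Proposition~\ref{p:upper} to $-f$. This gives $\P[S(Q,w)>v]\le e^{-cw/I(w)}\le1/2$. As $S(Q,w)$ is $1$-Lipschitz for the supremum norm, \eqref{e:iso} gives $\P[S(Q,w)>v+t]\le e^{-t^2/2}$. Take the geometric mean of the two bounds.
\end{proof}

\section{Sprinkled bootstrapping and the critical levels}\label{s:levels}

\subsection{Bootstrapping annulus crossings}

\begin{proof}[Proof of Proposition~\ref{p:levels}(1)]
The function $\kappa(r)=I(r)/r$ is non-increasing. Let $r\ge1$ and $N\ge20$, and suppose that $\P[\ann_\ell(r)]\le c_dN^{-d}$ for a small $c_d$. By a covering argument, with probability at least $1/2$ all paths in $\{f\le\ell\}$ that meet $B(2Nr)$ have diameter at most $4r$. In that case, taking $s=r$,
\[ D_\ell(B(Nr),\{|x|\ge2Nr\})\ge(N-4)/5\ge N/10. \]
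By \eqref{e:unif}, $\mathcal E(\lfloor N/10\rfloor,r)\le C(1/N+\kappa(Nr))\le C\kappa(N)$. So Lemma~\ref{l:barrier} gives, for all $\delta>0$,
\begin{equation}\label{e:boot}
\P[\ann_{\ell-2\delta}(Nr)]\le\exp(-c\delta^2/\kappa(N)),
\end{equation}
where $c$ depends only on the field.

Let $N_j=e^{2^j}$ and $\delta_j=C_1(2^j\kappa(N_j))^{1/2}$, with $C_1$ large. Since $\kappa(N_j)\le1/N_{j-1}+\bar K(N_{j-1})$, condition \eqref{e:D} gives $\sum\delta_j<\infty$. In particular,
\begin{equation}\label{e:log}
I(r)\log r=o(r).
\end{equation}
Given a large $j_0$, a scale $r_{j_0}\ge1$ and a level $\ell_{j_0}$, put $r_{j+1}=N_jr_j$ and $\ell_{j+1}=\ell_j-2\delta_j$. If $\P[\ann_{\ell_j}(r_j)]\le N_j^{-4d}$, then \eqref{e:boot} applies for all $N\in[N_j,N_j^3]$. It shows that $\P[\ann_{\ell_{j+1}}(r)]\le N_{j+1}^{-4d}$ for all $r\in[r_{j+1},r_{j+2}]$. By induction,
\[ \P[\ann_{\ell_{j_0}}(r_{j_0})]\le N_{j_0}^{-4d}\quad\Longrightarrow\quad\ls\ge\ell_{j_0}-2\sum_{j\ge j_0}\delta_j. \]
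The hypothesis holds for $r_{j_0}=1$ and very negative $\ell_{j_0}$, so $\ls>-\infty$. If $\liminf\P[\ann_\ell(R)]=0$, it can be met with $\ell_{j_0}=\ell$ for every $j_0$, so $\ls\ge\ell$.
\end{proof}

\subsection{The planar critical level}

We use planar duality in the following form, which follows from its discrete version on a fine triangulation. If $g$ is continuous on a rectangle and $\{g>v\}$ contains no path between two opposite sides, then for every $u>v$ the set $\{g<u\}$ contains a path between the other two.

Let $f$ be isotropic on $\R^2$. For $r>0$ and an integer $m\ge8$, define
\[ S_{r,m}=\frac1m\sum_{k=1}^mS\big(B(kre_1/m,4r),r\big),\qquad X_r=\frac1r\int_0^rf(te_1)\,dt. \]
Then $S(B(3r),r)\le S_{r,m}$. Also $X_r\to0$ almost surely, by Birkhoff's theorem and the bound $\E X_r^2\le2I(r)/r$. The next lemma is proved in Appendix~\ref{a:conc}. We write $\mathrm{osc}_JK=\sup_JK-\inf_JK$.

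\begin{lemma}\label{l:conc}
Let $\sigma^2=\mathrm{osc}_{[r/m,11r]}K+1/\log m$. There are universal constants such that, for $t\ge0$,
\[ \P\big[|S_{r,m}-X_r-\E S_{r,m}|>t\big]\le Ce^{-ct/\sigma}. \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:levels}(2)]
Clearly $\ls\le\ell_c$. Restriction to a plane can only increase both levels, so we may assume $d=2$. Let $u>v>-\ls$. By Corollary~\ref{c:tail}, $\limsup_r\E S_{r,m}<v$; note that this mean does not depend on $m$.

Let $\omega_i=\mathrm{osc}_{[2^i,2^{i+1}]}K$. The bounds $|1-J_0(x)|\le x^2$ and $|J_0(x)|\le x^{-1/2}$ give
\[ \sum_{i\in\Z}\omega_i\le C\int\sum_{i\in\Z}\min\{(2^i|\xi|)^2,(2^i|\xi|)^{-1/2}\}\,d\nu(\xi)\le C. \]
Hence $\Delta_{j,n}=\mathrm{osc}_{[2^{j-n},2^{j+4}]}K$ satisfies $\sum_j\Delta_{j,n}\le Cn$, and $\Delta_{j,n}>1/n$ for at most $Cn^2$ values of $j$. For large $j$, let $n_j\ge3$ be the largest $n$ with $\Delta_{j,n}\le1/n$. Then $\#\{j:n_j<n\}\le Cn^2$, so $\sum_je^{-c\sqrt{n_j}}<\infty$ for every $c>0$.

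Apply Lemma~\ref{l:conc} with $r=2^j$ and $m=2^{n_j}$, for which $\sigma^2\le C/n_j$. By Borel--Cantelli, and since $X_r\to0$, almost surely $S(B(3\cdot2^j),2^j)\le v$ for all large $j$. By duality, $\{f<u\}$ then crosses both $[0,2^{j+1}]\times[0,2^j]$ and $[0,2^j]\times[0,2^{j+1}]$ lengthwise for all large $j$, so it has an unbounded component. This component is open and so contains a rational point. By stationarity the origin lies in an unbounded component with positive probability. Thus $\ell_c\le u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:levels}(3)]
Fix $\delta>0$. By duality and symmetry, $\{f<\delta\}$ crosses any square with probability at least $1/2$. Declare an edge of $\eps\Z^2$ open if $f\le\delta$ on it. This bond percolation has the symmetries of the lattice, and is positively associated because $K\ge0$ \cite{Pit82}. For all such models, \cite[Theorem 1]{KT23} bounds the probability of crossing a rectangle lengthwise from below by a homeomorphism of $[0,1]$, depending only on the aspect ratio, applied to the probability of crossing it widthwise. Letting $\eps\to0$, we see that $\{f\le\delta\}$ crosses a $12r\times r/4$ rectangle lengthwise with probability at least $c$, uniformly in $r$.

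Cut $[-6r,6r]^2$ into $48$ horizontal and $48$ vertical strips. By positive association, all are crossed lengthwise with probability at least $c$. Every path in $B(5r)$ of diameter at least $r$ meets one of these crossings, so $\P[S_{r,m}\le\delta]\ge c$. With $m=\lceil\sqrt r\rceil$, Lemma~\ref{l:conc} shows that $S_{r,m}-\E S_{r,m}\to0$ in probability. Hence $\P[S(B(3r),r)\ge2\delta]\to0$, and by the symmetry between $f$ and $-f$ we get $\ls\ge-2\delta$. So $\ls\ge0$, and item (2) concludes.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section $f$ is isotropic and $\int_0^RK\to\infty$, that is, $V$ is unbounded. Call a level $u$ \emph{admissible} if for every $\eta\in(0,1)$ there is $t=t(R)$ such that, as $R\to\infty$,
\[ V(t)\le\eta V(R)\qquad\text{and}\qquad-\log\P[\arm_u(R;T(R,t))]=o(\capa(R)). \]
By \eqref{e:shift} and Lemma~\ref{l:tube}, if $u$ is admissible then for all $\ell\le u$,
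\begin{equation}\label{e:lower}
\limsup_{R\to\infty}\frac{-\log\P[\arm_\ell(R)]}{\capa(R)}\le\frac{(u-\ell)^2}2.
\end{equation}

\subsection{Crossing tubes by duality}

The first criterion requires nothing further of the kernel.

\begin{proposition}\label{p:low1}
If $d=2$, every $u>-\ls$ is admissible. Consequently \eqref{e:lower} holds for $u>-\ls$ in every dimension.
\end{proposition}
\begin{proof}
The second claim follows from the first by restricting to a plane. Let $d=2$, and fix $v\in(-\ls,u)$ and $\eta\in(0,1)$.

\emph{Choice of width.} Define $t_1<t_2$ by $V(t_1)=\eta V(R)/2$ and $V(t_2)=\eta V(R)$. Then $t_1\to\infty$, and $t_1/V(R)\to\infty$ because $V(t)=o(t)$. Now
\[ \int_{t_1}^{t_2}\nu(B(1/t))\,dt=\frac{\eta V(R)}2,\qquad\text{whereas}\qquad\int_{t_1}^\infty\frac{V(R)^2}{t^2}\,dt=o(V(R)). \]
So for large $R$ there is $t\in[t_1,t_2]$ such that
\[ \nu(B(1/t))\ge N^{-2},\qquad\text{where }N=t/V(R)\to\infty. \]

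\emph{An energy bound.} Consider
\[ b(x)=\int_{-1}^1(1-|y|)^2\cos(yx_1)\cos\big(\sqrt{1-y^2}\,x_2\big)\,dy. \]
This is the Fourier transform of a positive measure on the unit circle with bounded density. As $x_2\to0$, the function $y\mapsto\cos(\sqrt{1-y^2}\,x_2)$ tends to $1$ in $C^2[0,1]$. So for small $|x_2|$ its product with $(1-y)_+^2$ is convex and non-increasing on $[0,\infty)$, and P\'olya's criterion gives $b(x)\ge0$. As $b(0)=2/3$, there is $c_1\in(0,1)$ such that $b\ge0$ on $\{|x_2|\le c_1\}$ and $b\ge1/2$ on $B(c_1)$.

Let $w=c_1t/5$, $n=\lceil R/w\rceil+1$, and
\[ Q_i=[(i-3)w,(i-1)w]\times[-2w,2w],\qquad D=Q_1\cup\dots\cup Q_n\subset T(R,t). \]
By isotropy, the kernel $G(x)=\int_{B(1/t)}b(|\xi|x)\,d\nu(\xi)$ has spectral measure at most $C\nu$. It is non-negative on $D-D$, and at least $N^{-2}/2$ on $Q_i-Q_i$. Each point lies in at most three of the $Q_i$. Hence, for probability measures $\mu$ on $D$,
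\[ E(\mu)\ge c\iint G(x-y)\,d\mu(x)d\mu(y)\ge cN^{-2}\sum_i\mu(Q_i)^2. \]

\emph{Repair.} Let $U_i=\lceil(S(Q_i,w)-v)_+\rceil$. By Lemma~\ref{l:cap}, $w/I(w)\ge c\sqrt N$, so Corollary~\ref{c:tail} gives $\E U_i^2\le Ce^{-c\sqrt N}$. By Proposition~\ref{p:levels}(2), $\theta=\inf_r\P[\arm_u(r)]>0$. By Markov's inequality, with probability at least $\theta/2$ we have both that $\{f\le u\}$ joins $0$ to the boundary of $[-2w,2w]^2$ and that
\[ \sum_iU_i^2\le U:=Cne^{-c\sqrt N}. \]

On this event let $h\ge U_i$ on each $Q_i$. The path from the origin remains in $\{f-h\le u\}$. Every path in $D$ of diameter $w$ lies in some $Q_i$, so $\{f-h>v\}$ contains no such path. By duality, $\{f-h<u\}$ crosses lengthwise the four $4w\times w$ rectangles that make up $[-2w,2w]^2\setminus(-w,w)^2$, and also $[-2w,(n-1)w]\times[w,2w]$. Together with the path from the origin, these crossings show that $f-h\in\arm_u(R;D)$. Lemma~\ref{l:repair} now gives
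\[ -\log\P[\arm_u(R;D)]\le Cn\big(1+N^2e^{-c\sqrt N}\big)\le\frac{CR}{NV(R)}=o(\capa(R)). \qedhere \]
\end{proof}

\subsection{Crossing tubes by chaining}

We use the local form of Pitt's inequality \cite[Lemma A.4]{DRRV23}: decreasing events determined by $f|_{D_1}$ and $f|_{D_2}$, with $D_1,D_2$ compact, are positively correlated if $K(x-y)\ge0$ for all $x\in D_1$ and $y\in D_2$.

\begin{proposition}\label{p:low2}
Assume \eqref{e:M} and \eqref{e:D}, and that $K\ge0$ on $[r_0,\infty)$ for some $r_0\ge1$. Then every $u>\ls$ is admissible.
\end{proposition}
\begin{proof}
Define $t$ by $V(t)=\eta V(R)$, and put $w=t/3$. As before $w/V(R)\to\infty$. Also $I\asymp V$ by \eqref{e:M} and Lemma~\ref{l:cap}.

\emph{One link.} By Proposition~\ref{p:levels}(1), with probability at least $c$ the set $\{f<u\}\cap B(2w)$ contains a path of diameter at least $w$. Among its subpaths whose endpoints $x,y$ are at distance $w$, take one with the shortest parameter interval. It lies in $B(x,w)\cap B(y,w)$. Approximate $x$ and $y$ by points of $d^{-1/2}\Z^d$, for which there are at most $Cw^{2d}$ choices. By the union bound, stationarity and isotropy, there is $w'\in[w-2,w+2]$ such that the event
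\[ \big\{\{f<u\}\text{ joins }B(1)\text{ to }B(w'e_1,1)\text{ inside }B(w+1)\cap B(w'e_1,w+1)\big\} \]
has probability at least $cw^{-2d}\ge w^{-3d}$. This event is decreasing and is determined in the slab $\{-3\le x_1\le w'+3\}$.

\emph{The chain.} Let $L=w'+6+r_0$ and $n=\lceil R/L\rceil+1$. The translates of this event by $iLe_1$, $0\le i<n$, are determined in slabs at mutual distance at least $r_0$. So they all occur with probability at least $w^{-3dn}$. In that case the $n$ paths, together with the balls $Q_i=B(iLe_1,r_0+7)$, join $0$ to $\partial B(R)$ inside $T(R,t)$. It remains to lower the field on each $Q_i$ by $U_i=\lceil(\max_{Q_i}f-u)_+\rceil$.

Consider
\[ Y=\Big(\sum_i\big(\max\nolimits_{Q_i}f\big)_+^2\Big)^{1/2}=\sup\Big\{\sum_ia_if(x_i):x_i\in Q_i,\ a_i\ge0,\ \sum_ia_i^2\le1\Big\}. \]
Each sum in the supremum has variance at most
\[ 1+2\sum_{j=1}^n\bar K(jw/2)\le1+4I(R)/w\le2. \]
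So $Y$ is $\sqrt2$-Lipschitz for $\|\cdot\|_H$. Since $\E Y^2\le Cn$, \eqref{e:iso} shows that $\sum U_i^2\le U:=Cn\log w$ except with probability $w^{-4dn}$.

\emph{An energy bound.} As in \cite[Proposition C.6]{MS24}, we convolve with the uniform law $\phi$ on a fixed large ball $B(\rho)$. If $|x|\ge\rho+r_0$, then $K\star\phi(x)\ge0$. If $|x|\le\rho+r_0$, then $B(x,\rho)$ contains all $y$ with $4r_0\le|y|\le\rho/4$ and $x\cdot y\ge|x||y|/2$. Hence
\[ \int_{B(x,\rho)}K\ge c\int_{4r_0}^{\rho/4}K(r)r^{d-1}dr-C, \]
which is positive for large $\rho$. We may therefore fix $\rho\ge2r_0+14$ such that $K\star\phi\star\phi$ is non-negative everywhere and at least $a>0$ on $B(\rho)$. For every probability measure $\mu$ on $T(R,t)$,
\[ E(\mu)\ge E(\mu\star\phi)\ge a\sum_i\mu(Q_i)^2. \]

Lemma~\ref{l:repair}, with $p=w^{-3dn}/2$, now gives
\[ -\log\P[\arm_u(R;T(R,t))]\le Cn\log w\le C\,\frac R{V(R)}\,\frac{V(t)\log t}t. \]
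This is $o(\capa(R))$ by \eqref{e:log}.
\end{proof}

\section{Proof of the theorems}\label{s:rest}

\subsection{The capacity asymptotics}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
For $\ell<\ls$ the bound on the lower limit is Proposition~\ref{p:upper}, and for $\ell\ge\ls$ it is trivial. The bound \eqref{e:lower} holds for every $u>\max\{\ell,\ls\}$, by Proposition~\ref{p:low2} in case (a) and by Proposition~\ref{p:low1} in case (b). Let $u\downarrow\max\{\ell,\ls\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
The first inequality is in Proposition~\ref{p:upper}. If $V$ is unbounded, the second follows from Proposition~\ref{p:low1}, since $\ls>-\infty$. If $V$ is bounded, then $\capa(R)\asymp R$. Choose $u\ge\ell$ with $\P[\max_{[0,1]}|f|\le u]\ge1/2$. Symmetric convex events are positively correlated \cite{Roy14}, so $\P[\max_{[0,R]}|f|\le u]\ge2^{-\lceil R\rceil}$. The second inequality then follows from \eqref{e:shift} with $D=[0,R]$. Finally, for $d\ge4$, Lemma~\ref{l:cap} gives $R/I(R)\ge c\,\capa(R)$.
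\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Here $K=\bar K\ge0$, so $\ls=\ell_c=0$ by Proposition~\ref{p:levels}(3). Apply Theorem~\ref{t:gen}(b) if $\int_0^\infty K=\infty$, and Theorem~\ref{t:order} otherwise.
\end{proof}

\subsection{The counterexample}

We build a positive kernel for which a zigzag path has much smaller capacity than a segment. The sets used below resemble the `train tracks' of Katz and Tao \cite{KaT01} from the distance set problem.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
\emph{One scale.} Let $N=2^j$ with $j\ge4$. Let $g_N:\R^2\to[0,1]$ be an even smooth function which equals $1$ on
\[ \bigcup_{|k|\le2N}[kN-3,kN+3]\times[-3N,3N], \]
vanishes at distance more than $1$ from this set, and has derivatives of each order bounded uniformly in $N$. With $O_\theta$ the rotation by $\theta$, define
\[ K_N(x)=N^{-2}\int_{-\pi}^\pi(g_N\star g_N)(O_\theta x)\,d\theta. \]
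This kernel is isotropic, non-negative, positive definite and compactly supported. Since $\|g_N\|_1\le CN^2$, it is bounded uniformly in $N$, and so is each of its derivatives. The support $\Sigma$ of $g_N\star g_N$ lies in the union of the rectangles $[kN-8,kN+8]\times[-8N,8N]$, $|k|\le4N$. In polar coordinates,
\begin{equation}\label{e:intKN}
\int_0^\infty K_N(r)\,dr=N^{-2}\int\frac{g_N\star g_N(x)}{|x|}\,dx\le C\int_\Sigma\frac{dx}{|x|}\le C\log N.
\end{equation}

Call any isometric copy of $\{0,N,2N,\dots,N^2\}\times[0,N]$ a \emph{ladder}. We claim that
\begin{equation}\label{e:ladder}
K_N(x-y)\ge1/N\qquad\text{if $x$ and $y$ lie in one ladder.}
\end{equation}
By isotropy we may assume $z=x-y=(kN,t)$, with $k\in\Z$ and $|k|,|t|\le N$. For $|\theta|\le1/N$, the first coordinate of $O_\theta z$ is within $2$ of $kN$, and the second lies in $[-2N,2N]$. So $g_N(z')g_N(O_\theta z-z')=1$ for all $z'$ in $\bigcup_{|k'|\le N}[k'N-1,k'N+1]\times[-N,N]$. This set has area at least $N^2$, which proves \eqref{e:ladder}.

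\emph{The path.} Let $\vartheta=N^{-1/2}$ and $W=2N^{3/2}$, so that $N/\sin\vartheta\le W$. Consider the vertical lines $\{x_1\in N\Z\}$ and the tilted lines $\{x_1\cos\vartheta+x_2\sin\vartheta\in N\Z\}$. Each vertical line meets a tilted line at some height in $[0,W]$. Following that tilted line to the next vertical line on the right lowers the height by $N\cot\vartheta\le W$. By alternating between the two families, we obtain a path $\gamma_N$ from $0$ to $\{x_1=N^2\}$ inside $[0,N^2]\times[-W,W]$.

The vertical parts of $\gamma_N$ are covered by $CW/N$ ladders. In coordinates rotated by $\vartheta$, the same rectangle lies in $[-2N^2,2N^2]\times[-2W,2W]$, because $N^2\vartheta\le W$. So the tilted parts are also covered by $CW/N$ ladders. Partition $\gamma_N$ into at most $C\sqrt N$ Borel sets $\Lambda_i$, each contained in a ladder. By \eqref{e:ladder} and Cauchy--Schwarz, every probability measure $\mu$ on $\gamma_N$ satisfies
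\begin{equation}\label{e:zigzag}
\iint K_N(x-y)\,d\mu(x)d\mu(y)\ge\frac1N\sum_i\mu(\Lambda_i)^2\ge cN^{-3/2}.
\end{equation}

\emph{All scales.} Let $K$ be $\sum_{j\ge4}j^{-3}K_{2^j}$, normalised so that $K(0)=1$. This kernel is $C^\infty$ and tends to zero. It is strictly positive by \eqref{e:ladder}, and $\int_0^\infty K<\infty$ by \eqref{e:intKN}. Given a large $R$, choose $N=2^j$ with $R\le N^2\le4R$. By \eqref{e:zigzag},
\[ \capa_K(\gamma_N)\le CR^{3/4}(\log R)^3. \]
With probability at least $1/2$ we have $f\le u:=C\sqrt{\log R}$ on $B(8R)\supset\gamma_N$. So \eqref{e:shift} with $D=\gamma_N$ gives \eqref{e:counter}.

For the second claim, add the positive definite kernel $(1+|x|^2)^{-\alpha/2}$ before normalising. This can only increase energies, so the argument is unchanged. Now $\int_0^RK\asymp R^{1-\alpha}$, and $\capa(R)\asymp R^\alpha$ by Lemma~\ref{l:cap}.
\end{proof}

\appendix

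\section{Concentration of averaged thresholds}\label{a:conc}

We follow the hypercontractive argument of Chatterjee \cite{Cha14} and Tanguy \cite{Tan15}, which was applied to crossing thresholds in \cite{MRV23}. Here the averaging over translations supplies the delocalisation. Subtracting $X_r$ lets us replace the size of $K$ by its oscillation.

\begin{proof}[Proof of Lemma~\ref{l:conc}]
For an integer $q\ge1$, let $\pi$ round each coordinate down to the lattice $\frac r{mq}\Z^2$. Replace $f$ by $(f+\zeta/q)\circ\pi$, where $\zeta$ is a family of independent standard Gaussians on the lattice. The supremum of the error on $B(5r)$ tends to zero in $L^1$ as $q\to\infty$. So it suffices to prove the bound for the modified field, uniformly in $q$.

Now $G=S_{r,m}-X_r$ is a Lipschitz function of a non-degenerate finite Gaussian vector $Z$, indexed by points at mutual distance at most $11r$. Each threshold is a maximum of minima of coordinates, so its gradient is almost surely a Dirac mass. Thus $\nabla G=\mu=\mu^+-\mu^-$ for probability measures $\mu^\pm$, where $\mu^-$ is uniform on the lattice points of $[0,r)\times\{0\}$. By stationarity, $\E\mu^+$ is the average of the translates of a single measure by $kre_1/m$, $1\le k\le m$.

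Let $\Lambda$ range over the half-open squares of side $3r/m$ with corners in $\frac rm\Z^2$, and put $\rho_\Lambda=(\mu^++\mu^-)(\Lambda)$. Then
\[ \rho_\Lambda\le2,\qquad\E\rho_\Lambda\le6/m,\qquad\sum_\Lambda\rho_\Lambda\le18. \]
Let $Z^\tau=\tau Z+\sqrt{1-\tau^2}Z'$, with $Z'$ an independent copy of $Z$. A superscript $\tau$ denotes evaluation at $Z^\tau$. For $\theta\in\R$, the Gaussian covariance formula reads
\[ \mathrm{Var}(e^{\theta G/2})=\frac{\theta^2}4\int_0^1\E\Big[e^{\theta(G+G^\tau)/2}\iint\mathrm{Cov}(Z_x,Z_y)\,d\mu(x)d\mu^\tau(y)\Big]d\tau. \]
Since $\mu$ has total mass zero, we may subtract $K(11r)$ from the covariance. Treating the pairs with $|x-y|<r/m$ separately, we bound the double integral by
\[ 4\,\mathrm{osc}_{[r/m,11r]}K+3\sum_\Lambda\rho_\Lambda\rho_\Lambda^\tau. \]
By hypercontractivity and then H\"older's inequality,
\begin{align*}
\E\big[e^{\theta(G+G^\tau)/2}\rho_\Lambda\rho_\Lambda^\tau\big]&\le\|e^{\theta G/2}\rho_\Lambda\|_{1+\tau}^2\le\E[e^{\theta G}\rho_\Lambda]\,\|\rho_\Lambda\|_{(1+\tau)/(1-\tau)}\\
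&\le2(3/m)^{(1-\tau)/2}\,\E[e^{\theta G}\rho_\Lambda].
\end{align*}
Summing over $\Lambda$ and integrating in $\tau$ gives $\mathrm{Var}(e^{\theta G/2})\le C\theta^2\sigma^2\E[e^{\theta G}]$.

In terms of $M(\theta)=\E e^{\theta(G-\E G)}$, this says that $(1-C\theta^2\sigma^2)M(\theta)\le M(\theta/2)^2$. Iterating, and using $M(2^{-k}\theta)^{2^k}\to1$, we get $M(\pm c/\sigma)\le C$. Markov's inequality concludes.
\end{proof}

\end{document}
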